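\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\bf On criticality and Green functions for the $\A$-Laplacian\\ with a potential in Wolff class}
\author{Claude}
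\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
Q'[u]:=-\Div\A(x,\nabla u)+V|u|^{p-2}u=0\qquad\text{in }\Om\subset\R^n,
\]
where $1<p<\infty$, the field $\A$ comes from a measurable family of strictly convex norms, and $V$ lies in the local Wolff class. We prove that the six standard characterizations of criticality are equivalent for every $p$, with no further hypothesis. For the $(p,A)$-Laplacian with a Morrey potential, this removes from a theorem of Pinchover and Psaradakis both the extra regularity assumed for $p<2$ and the restriction $p\le n$ in the Green function criterion. We also prove that the minimal positive Green function is unique if $p\ge n$, or if $\A$ is uniformly monotone near the pole, as it is for every $(p,A)$-Laplacian. For $p<n$ strict convexity alone does not suffice.

For $p<n$, uniqueness comes from a limit theorem for quotients of positive solutions, which covers potentials of order $o(|x|^{-p})$. For every $p\notin\{2,n\}$ we show that this order cannot be replaced by $O(|x|^{-p})$, even for the $p$-Laplacian. This disproves a conjecture of Fraas and Pinchover.

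\medskip
\noindent\textbf{2020 Mathematics Subject Classification}: Primary 35J92; Secondary 35B09, 35B51, 35B53, 35J08.

\noindent\textbf{Keywords and phrases}: criticality, ground state, Green function, minimal growth, Wolff class, Fuchsian singularity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $1<p<\infty$ and let $\Om\subset\R^n$, $n\ge2$, be a domain. Criticality theory relates the improvability of the inequality
\[
Q[\vp]:=\int_\Om\big(|\nabla\vp|_\A^p+V|\vp|^p\big)\dd x\ge0\qquad\text{for all }\vp\in C_c^\infty(\Om)
\]
to the positive solutions of the equation
\begin{equation}\label{eq}
Q'[u]:=-\Div\A(x,\nabla u)+V|u|^{p-2}u=0 .
\end{equation}
Our standing assumptions are the following.
\begin{itemize}
\item[(A)] For a.e.\ $x$, $|\cdot|_\A=|\cdot|_{\A(x)}$ is a norm on $\R^n$, measurable in $x$, whose $p$th power is strictly convex and $C^1$, and $\A(x,\xi)=p^{-1}\nabla_\xi|\xi|_\A^p$. For each $\om\Subset\Om$ there is $\Lambda=\Lambda_\om$ such that $\Lambda^{-1}|\xi|\le|\xi|_\A\le\Lambda|\xi|$ a.e.\ in $\om$.
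\item[(W)] $V\in L^1_\loc(\Om)$, and $W_V(B_r(y))\to0$ as $r\to0$, locally uniformly in $y\in\Om$, where
\[
W_V(E):=\sup_{y\in\R^n}\int_0^{\diam E}\Big(\rho^{p-n}\int_{E\cap B_\rho(y)}|V|\dd x\Big)^{1/(p-1)}\frac{\dd\rho}{\rho}.
\]
\end{itemize}
The choice $|\xi|_\A^2=A(x)\xi\cdot\xi$ gives the $(p,A)$-Laplacian. Condition (W) defines the local Wolff class. For every $p$ it contains the Morrey space $M^q_\loc(p;\Om)$ of \cite{PP}, and for $p>n$ it equals $L^1_\loc(\Om)$.

We use the terminology of \cite{PP}. A nonnegative $Q$ is \emph{subcritical} if $Q[\vp]\ge\int U|\vp|^p$ on $C_c^\infty(\Om)$ for some $0\le U\not\equiv0$, and \emph{critical} otherwise. A \emph{null sequence} consists of nonnegative $u_k\in W^{1,p}_c(\Om)$ with $Q[u_k]\to0$ and $\|u_k\|_{L^p(K)}=1$ for a fixed open $K\Subset\Om$. A positive $L^p_\loc$ limit of a null sequence is a \emph{ground state}.

Let $K_0=\emptyset$ or $K_0=\{x_0\}$. A positive solution $u$ in $\Om\setminus K_0$ has \emph{minimal growth}, written $u\in\M_{K_0}$, if
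\[
u\le v\text{ on }\partial K\quad\Longrightarrow\quad u\le v\text{ in }\Om\setminus K
\]
for every nonempty smooth compact $K\subset\Om$ with $K_0\subset\operatorname{int}K$ and every positive supersolution $v\in C(\Om\setminus\operatorname{int}K)$ in $\Om\setminus K$. The elements of $\M_\emptyset$ are the \emph{global minimal solutions}. An element of $\M_{\{x_0\}}$ which does not extend to a solution in $\Om$ is a \emph{minimal positive Green function} with pole $x_0$.

The theory was developed for the $p$-Laplacian in \cite{PT} and for the $(p,A)$-Laplacian in \cite{PR}. Pinchover and Psaradakis \cite{PP} proved the equivalences below for the $(p,A)$-Laplacian with a Morrey potential, with two restrictions. For $p<2$ they assume that $A$ is H\"older continuous and that $V$ lies in a smaller Morrey space, and they prove uniqueness among locally Lipschitz supersolutions. For $p>n$ they obtain the Green function criterion only under an additional hypothesis at the pole. Hou, Pinchover and Rasila \cite{HPR} extended the theory to the operators in (A). Their version keeps both restrictions and also requires a quantitative convexity inequality, and a Lipschitz hypothesis remains in the later papers \cite{Hou1,Hou2}. Parts of the theory were carried over to Wolff potentials, for the $(p,A)$-Laplacian with $p<n$, by Giri and Pinchover \cite{GP2}. Already in \cite{PR} it was asked whether the Green function is unique, and whether its existence always implies subcriticality.

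We remove all these restrictions and answer both questions. Call $\A$ \emph{uniformly monotone} in a set $E$ if for every $\e>0$ there is $C_\e$ such that, for a.e.\ $x\in E$ and all $\xi,\eta\in\R^n$,
\begin{equation}\tag{U}
|\xi-\eta|^p\le\e\big(|\xi|^p+|\eta|^p\big)+C_\e\big(\A(x,\xi)-\A(x,\eta)\big)\cdot(\xi-\eta).
\end{equation}
By homogeneity and compactness, (U) holds locally for every $(p,A)$-Laplacian, and for every norm as in (A) that is independent of $x$.

\begin{maintheorem}
Let $1<p<\infty$, assume {\rm(A)} and {\rm(W)}, and let $Q$ be nonnegative in $\Om$. Fix $x_0\in\Om$. The following are equivalent.
\begin{enumerate}
\item $Q$ is critical.
\item $Q$ has a null sequence.
\item $Q$ has a ground state which is a positive solution of \eqref{eq}.
\item Up to a constant factor, \eqref{eq} has exactly one positive supersolution in $W^{1,p}_\loc(\Om)$.
\item Equation \eqref{eq} has a global minimal solution.
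\item Equation \eqref{eq} has no minimal positive Green function with pole $x_0$.
\end{enumerate}
In this case the functions in 3, 4 and 5 are proportional, and every null sequence converges in $W^{1,p}_\loc(\Om)$.

If $Q$ is subcritical, then the minimal positive Green function with pole $x_0$ is unique up to a constant factor, provided that $p\ge n$ or that {\rm(U)} holds near $x_0$.
\end{maintheorem}

In particular, in the setting of \cite{PP} the whole theorem, uniqueness included, holds under their basic hypothesis (H0). For every $p<n$ uniqueness can fail without (U); see Example~\ref{ex}. For $p<n$ we deduce uniqueness from the following theorem.

\begin{theorem}\label{thm:ratio}
Let $E$ be a punctured neighborhood of $\zeta\in\{0,\infty\}$ in which {\rm(A)}, {\rm(W)} and {\rm(U)} hold, with a single constant $\Lambda$. Suppose that there are radii $r_k\to\zeta$ such that
\begin{equation}\label{window}
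W_V\big(\{r_k/L<|x|<Lr_k\}\big)\to0\qquad\text{for every }L>1 .
\end{equation}
Then the quotient of any two positive solutions of \eqref{eq} in $E$ has a limit in $[0,\infty]$ at $\zeta$.
\end{theorem}

Condition \eqref{window} holds if $\zeta=0$ and (W) holds across the origin. It also holds if $V=o(|x|^{-p})$ at $\zeta$. Earlier quotient theorems with a potential \cite{FP,GP1,GP2,Hou2} require rescalings of the operator to converge to one with constant coefficients. For $V=0$ and $p<n$, Garofalo \cite{Ga} recently proved that the fundamental solution is unique, for measurable coefficients satisfying (U), even on Carnot groups. The identity \eqref{Garofalo} below is his. In \cite{Ga} it is combined with the known growth rate of the fundamental solution, which need not persist under our hypotheses. We use instead a flux estimate valid for all positive solutions on long annuli.

Fraas and Pinchover \cite[Conjecture 1.1]{FP} conjectured that, for the $p$-Laplacian, the Fuchsian bound $|V|\le C|x|^{-p}$ already implies the existence of all such limits. They also conjectured that it implies uniqueness of the positive solution having minimal growth at the rest of the boundary. This is true for $p=2$ \cite{Pi}. We show that both assertions are false in general.

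\begin{theorem}\label{thm:counter}
Let $p\notin\{2,n\}$. Put $\zeta=\infty$ if $p<n$, and $\zeta=0$ if $p>n$. For every $\eta_0>0$ there are $V\in C(\R^n\setminus\{0\})$ with $|V|\le\eta_0|x|^{-p}$ and two solutions $1\le v\le u\le2$ of
\[
-\Delta_pw+Vw^{p-1}=0\qquad\text{in }\R^n\setminus\{0\},
\]
such that $u/v=1$ in an open cone with vertex $0$, while $u/v$ is a constant larger than $1$ in the opposite cone. Both $u$ and $v$ have minimal growth at the end of $\R^n\setminus\{0\}$ other than $\zeta$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:counter} also shows that the strong comparison principle fails for $-\Delta_p+V$ with continuous $V$. We do not decide the conjecture when $p=n\ge3$, nor at $0$ for $p<n$ and at $\infty$ for $p>n$.
\end{remark}

The paper is arranged as follows. Section~\ref{s:pre} collects the local tools. In \S\ref{s:global} we prove the equivalence of statements 1--5. In \S\ref{s:min} we prove Theorem~\ref{thm:ratio} and the assertions on Green functions. Theorem~\ref{thm:counter} is proved in \S\ref{s:counter}.

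\section{Preliminaries}\label{s:pre}

Solutions and supersolutions are understood in the weak sense in $W^{1,p}_\loc$. We write $\A(\xi)$ for $\A(x,\xi)$, $S_r$ for $\partial B_r(0)$, and $e(u):=|\nabla u|_\A^p+V|u|^p$.

\subsection{Local regularity}

The quantity $W_V(E)$ is monotone in $E$ and in $|V|$, and homogeneous of degree $1/(p-1)$ in $V$. It is invariant under the rescaling $V\mapsto r^pV(r\,\cdot)$, $E\mapsto E/r$. We use the following known result.

\begin{theorem}\label{thm:local}
There are $\e_0,C>0$, depending only on $n,p,\Lambda$, such that for every ball $B$ on which $\Lambda$ is an ellipticity constant:
\begin{itemize}
\item[(i)] $\int_B|V||\vp|^p\le C\,W_V(B)^{p-1}\int_B|\nabla\vp|^p$ for all $\vp\in W_0^{1,p}(B)$.
\item[(ii)] If $W_V(B)\le\e_0$, then every nonnegative solution of \eqref{eq} in $B$ satisfies $\sup_{B/2}u\le C\inf_{B/2}u$.
\end{itemize}
\end{theorem}

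For $p<n$ see \cite{Bi,Sk,LS} and the account in \cite[\S\S2.3 and 3.2]{GP2}. The case $p\ge n$ reduces to this one by adding dummy variables, with the field $(\A(x,\xi),|\tau|^{p-2}\tau)$; this changes $W_V(B)$ by at most a constant factor.

Let $0\le u\le M$ be a solution in a ball $B$, and let $\kappa>MW_V(B)/\e_0$. The functions $y=u-\inf_Bu+\kappa$ and $y=\sup_Bu-u+\kappa$ solve \eqref{eq} with the potentials $\pm V(u/y)^{p-1}$, to which (ii) applies. The usual iteration gives $\alpha_0>0$ such that
\begin{equation}\label{osc}
\osc_{B_\rho}u\le CM\big((\rho/r)^{\alpha_0}+W_V(B_r)\big)\qquad\text{for }\rho\le r,\text{ if }0\le u\le M\text{ in }B_r .
\end{equation}
In particular, positive solutions are continuous.

Call a function $f\ge0$ \emph{form small} if for every Lipschitz domain $\om\Subset\Om$ and every $\delta>0$,
\begin{equation}\label{small}
\int_\om f|\vp|^p\le\delta\int_\om|\nabla\vp|^p+C_{\delta,\om}\int_\om|\vp|^p\qquad\text{for all }\vp\in W^{1,p}(\om).
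\end{equation}
The embedding of $W^{1,p}(\om)$ in $L^p(\om;f\dd x)$ is then compact. By a partition of unity and an extension operator, it is enough to check that for each $\delta$ every point lies in a ball $B$ with $\int f|\vp|^p\le\delta\|\vp\|_{W^{1,p}}^p$ for all $\vp\in C_c^\infty(B)$. Thus $|V|$ is form small. Consequently $Q$ extends by continuity to $W_c^{1,p}(\Om)$, and functions in this space are admissible test functions.

\subsection{Picone's inequality and comparison}

Put
\[
D(\xi,\eta):=|\xi|_\A^p-|\eta|_\A^p-p\A(\eta)\cdot(\xi-\eta).
\]
By strict convexity $D\ge0$, with equality only if $\xi=\eta$. By Young's inequality, locally in $\Om$,
\begin{equation}\label{Dbounds}
|\xi|^p\le C\big(D(\xi,\eta)+|\eta|^p\big),\qquad|\eta|^p\le C\big(D(\xi,\eta)+|\xi|^p\big).
\end{equation}
For $\vp\ge0$ and $v>0$ we have Picone's identity \cite{AH,HPR}
\begin{equation}\label{picone}
\A(\nabla v)\cdot\nabla\big(\vp^pv^{1-p}\big)=|\nabla\vp|_\A^p-D(\nabla\vp,\vp\nabla\log v).
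\end{equation}
The next lemma takes the place of quantitative convexity.

\begin{lemma}\label{lem:conv}
Let $\om\Subset\Om$. If $\eta_k\to\eta$ in $L^p(\om)$ and $\int_\om D(\xi_k,\eta_k)\to0$, then $\xi_k\to\eta$ in $L^p(\om)$.
\end{lemma}

\begin{proof}
Any subsequence has a further subsequence along which $\eta_k\to\eta$ and $D(\xi_k,\eta_k)\to0$ a.e. At such a point $\xi_k$ is bounded by \eqref{Dbounds}, and each of its limit points $\xi$ satisfies $D(\xi,\eta)=0$. So $\xi_k\to\eta$ a.e. By \eqref{Dbounds} the functions $|\xi_k|^p$ are equi-integrable, and Vitali's theorem applies.
\end{proof}

\begin{lemma}\label{lem:picone}
Let $v$ be a positive supersolution in a domain. Then $\log v\in W^{1,p}_\loc$, and every nonnegative $\vp\in W^{1,p}_c$ satisfies
\begin{equation}\label{piconeineq}
\int D(\nabla\vp,\vp\nabla\log v)\le Q[\vp],\qquad\int\vp^p|\nabla\log v|^p\le C\int\big(|\nabla\vp|^p+|V|\vp^p\big).
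\end{equation}
Here $C$ depends only on $p$ and on the value of $\Lambda$ on the support of $\vp$.
\end{lemma}

\begin{proof}
For smooth $\vp$, test with $\vp^p(v+\e)^{1-p}$. By \eqref{picone},
\[
\int D\big(\nabla\vp,\vp\nabla\log(v+\e)\big)\le\int|\nabla\vp|_\A^p+\int V\vp^p\Big(\frac{v}{v+\e}\Big)^{p-1}.
\]
By \eqref{Dbounds} and Poincar\'e's inequality, $\log(v+\e)$ is bounded in $W^{1,p}_\loc$. Let $\e\to0$, and then approximate a general $\vp$ by smooth functions, using Fatou's lemma both times. The second inequality follows from the first and \eqref{Dbounds}.
\end{proof}

The test functions in part (ii) below go back to D\'{\i}az and Saa \cite{DS}.

\begin{lemma}\label{lem:comp}
{\rm(i)} The minimum of two supersolutions is a supersolution.

{\rm(ii)} Let $u\ge0$ be a subsolution and $v$ a continuous positive supersolution in an open set $O\subset\Om$. If $(u-v)^+$ has compact support in $O$, then $u\le v$ in $O$.
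\end{lemma}

\begin{proof}
(i) Let $u,v$ be supersolutions, let $\vp\ge0$ be a test function, and put $\chi=\min\{(v-u)^+/\e,1\}$. Test $u$ with $\vp\chi$ and $v$ with $\vp(1-\chi)$, and add. The terms containing $\nabla\chi$ have a nonpositive sum, by the monotonicity of $\A$. Drop them and let $\e\to0$.

(ii) Test $u$ with $(u^p-v^p)^+u^{1-p}$. By \eqref{picone},
\[
\int_{\{u>v\}}\big(e(u)-e(v)+D(\nabla v,v\nabla\log u)\big)\le0 .
\]
For large $T$, test $v$ with $(u_T^p-v^p)^+v^{1-p}$, where $u_T=\min\{u,T\}$. By \eqref{picone} this gives $\int_{\{u>v\}}(e(u_T)-e(v))\ge0$. Letting $T\to\infty$, we conclude that $D(\nabla v,v\nabla\log u)=0$ a.e.\ in $\{u>v\}$. Hence $v/\max\{u,v\}$ has zero gradient. It equals $1$ outside a compact subset of $O$, and therefore everywhere.
\end{proof}

\begin{proposition}[Harnack convergence principle]\label{prop:hcp}
Let $O\subset\Om$ be a domain and $x_1\in O$. Suppose that in each $\om\Subset O$ the functions $u_k$ are positive solutions for all large $k$, and that $u_k(x_1)$ stays between two positive constants. Then a subsequence converges, locally uniformly and in $W^{1,p}_\loc(O)$, to a positive solution.
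\end{proposition}

\begin{proof}
By Theorem~\ref{thm:local}, \eqref{osc} and \eqref{piconeineq}, a subsequence converges locally uniformly and weakly in $W^{1,p}_\loc$ to some $u>0$. Testing with $\vp(u_k-u)$, where $\vp\ge0$ is a cutoff function, gives
\[
\int\vp\big(\A(\nabla u_k)-\A(\nabla u)\big)\cdot\nabla(u_k-u)\to0 .
\]
Since $p(\A(\xi)-\A(\eta))\cdot(\xi-\eta)=D(\xi,\eta)+D(\eta,\xi)$, Lemma~\ref{lem:conv} gives strong convergence of the gradients. So $u$ is a solution.
\end{proof}

\section{Positive global solutions}\label{s:global}

In this section $Q$ is nonnegative in $\Om$, and $\om_1\Subset\om_2\Subset\cdots$ are Lipschitz domains exhausting $\Om$.

\subsection{The Allegretto--Piepenbrink theorem}

\begin{lemma}\label{lem:eigen}
Let $\om\Subset\Om$ be a Lipschitz domain and $B\Subset\om$ a ball. There are $\lambda>0$ and $g\in W_0^{1,p}(\om)$, positive in $\om$, with $Q'[g]=\lambda1_Bg^{p-1}$ in $\om$. Extended by zero, $g$ is a subsolution of \eqref{eq} in $\Om\setminus\overline B$.
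\end{lemma}

\begin{proof}
Suppose that $Q[\vp]=0$ for some $\vp\in W_0^{1,p}(\om)$. Then $|\vp|$ minimizes $Q$, so it is a nonnegative solution in $\Om$ with compact support. By Harnack's inequality $\vp=0$. By \eqref{small}, $Q$ is weakly lower semicontinuous on $W^{1,p}_0(\om)$ and satisfies $Q[\vp]\ge c\|\nabla\vp\|_p^p-C\|\vp\|_p^p$. A compactness argument now gives $Q[\vp]\ge c\|\vp\|^p_{W^{1,p}}$ on $W_0^{1,p}(\om)$.

Hence $Q$ has a nonnegative minimizer $g$ under the constraint $\int_B|\vp|^p=1$. It solves the stated equation and is positive by Harnack's inequality. For $0\le\vp\in C_c^\infty(\Om\setminus\overline B)$, test with $\vp\min\{g/\e,1\}$, drop the nonnegative term containing $\e^{-1}$, and let $\e\to0$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:AP}
Equation \eqref{eq} has a positive solution in $\Om$. If $Q$ is subcritical, it also has a continuous positive supersolution which is not a solution.
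\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:eigen} in $\om_i$ with a ball $B\Subset\om_i\setminus\overline\om_{i-1}$, normalize at a fixed point, and use Proposition~\ref{prop:hcp}. If $Q$ is subcritical with weight $U$, apply the first assertion to the potential $V-\min\{U,1\}$.
\end{proof}

\subsection{Criticality theory}

The following observation replaces the Lipschitz bound used in \cite{PP,HPR}.

\begin{lemma}\label{lem:formsmall}
If $v$ is a positive solution in $\Om$, then $|\nabla\log v|^p$ is form small.
\end{lemma}

\begin{proof}
Let $0<\e<1$. Since $v$ is continuous, every point lies in a ball $B$ with $\osc_Bv\le\e$. For $\vp\in C_c^\infty(B)$, test with $(v-\inf_Bv)|\vp|^p$ and use Young's inequality. This gives
\[
\int|\nabla v|^p|\vp|^p\le C\e\int\big(|\nabla\vp|^p+|V||\vp|^p\big)\le C\e\|\vp\|_{W^{1,p}}^p,
\]
with $C$ locally independent of $B$ and $\e$. Finally, $1/v$ is locally bounded.
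\end{proof}

\begin{theorem}\label{thm:null}
Let $\{u_k\}$ be a null sequence, normalized on $K$, and let $v$ be a positive solution in $\Om$. Then $u_k\to\phi:=v/\|v\|_{L^p(K)}$ in $W^{1,p}_\loc(\Om)$, and every positive supersolution is a multiple of $\phi$.
\end{theorem}

\begin{proof}
Fix a Lipschitz domain $\om$ with $K\Subset\om\Subset\Om$, and put $y_k=u_k/\|u_k\|_{L^p(\om)}$. The denominators are at least $1$, so \eqref{piconeineq} gives
\begin{equation}\label{Dto0}
\int_\om D(\nabla y_k,y_k\nabla\log v)\to0 .
\end{equation}
By \eqref{Dbounds} and Lemma~\ref{lem:formsmall},
\[
\int_\om|\nabla y_k|^p\le o(1)+C\int_\om y_k^p|\nabla\log v|^p\le\frac12\int_\om|\nabla y_k|^p+C .
\]
So $\{y_k\}$ is bounded in $W^{1,p}(\om)$. Any subsequence has a further subsequence converging weakly in $W^{1,p}(\om)$, and strongly in $L^p(\om)$, to some $y\ge0$ with $\|y\|_{L^p(\om)}=1$. By Lemma~\ref{lem:formsmall}, also $y_k\nabla\log v\to y\nabla\log v$ in $L^p(\om)$.

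Now \eqref{Dto0} and Lemma~\ref{lem:conv} give $\nabla y_k\to y\nabla\log v$ in $L^p(\om)$. Thus $\nabla(y/v)=0$, and $y=cv$ with $c>0$. Therefore $u_k=y_k/\|y_k\|_{L^p(K)}\to\phi$ in $W^{1,p}(\om)$. The limit does not depend on the subsequence.

Let $\tilde v$ be any positive supersolution. Along a subsequence, $u_k$ and $\nabla u_k$ converge a.e. By \eqref{piconeineq} and Fatou's lemma, $D(\nabla\phi,\phi\nabla\log\tilde v)=0$ a.e. Hence $\nabla\log\tilde v=\nabla\log\phi$.
\end{proof}

\begin{proof}[Proof of the equivalence of statements 1--5]
$1\Rightarrow2$. Fix a ball $K\Subset\Om$. If the infimum $c$ of $Q[\vp]$ under the constraint $\|\vp\|_{L^p(K)}=1$ were positive, $Q$ would be subcritical with weight $c1_K$. So $c=0$, and the absolute values of a minimizing sequence form a null sequence.

The implications $2\Rightarrow3$ and $2\Rightarrow4$ follow from Proposition~\ref{prop:AP} and Theorem~\ref{thm:null}. The implication $3\Rightarrow2$ holds by definition.

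$4\Rightarrow5$. Let $\phi$ be a positive solution, and let $K$ and $v$ be as in the definition of minimal growth, with $\phi\le v$ on $\partial K$. For $\delta>0$, the function equal to $\phi$ on $K$ and to $\min\{\phi,(1+\delta)v\}$ on $\Om\setminus K$ coincides with $\phi$ near $K$. By Lemma~\ref{lem:comp}(i) it is a supersolution in $\Om$, so it equals $\phi$. Letting $\delta\to0$ gives $\phi\le v$.

$5\Rightarrow1$. Let $u\in\M_\emptyset$, let $v$ be a continuous positive supersolution in $\Om$, and put $c=\inf v/u$. If $v\not\equiv cu$, then $v\ge(c+\delta)u$ on some closed ball, for some $\delta>0$. By minimal growth this holds in all of $\Om$, which is absurd. So $v$ is a solution, and $Q$ is critical by Proposition~\ref{prop:AP}.
\end{proof}

\section{Positive solutions of minimal growth at infinity}\label{s:min}

\subsection{Quotients near an isolated singularity}

For the quotient $w=u/v$ of two positive solutions on an annulus centered at $0$, put
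\[
m(r):=\min_{S_r}w,\qquad M(r):=\max_{S_r}w .
\]
By Lemma~\ref{lem:comp}(ii), for $r_1<r<r_2$,
\begin{equation}\label{mM}
m(r)\ge\min\{m(r_1),m(r_2)\},\qquad M(r)\le\max\{M(r_1),M(r_2)\}.
\end{equation}
As in \cite{FP}, it follows that $m$ and $M$ are monotone near an isolated singularity.

We first treat the case $V=0$, in which solutions are called $\A$-harmonic. Let $O_L=\{1/L<|x|<L\}$, and assume that a single $\Lambda$ works in $O_L$. If $h$ is $\A$-harmonic in $O_L$, its flux
\[
F_h:=\int\A(\nabla h)\cdot\nabla\psi
\]
is the same for all $\psi\in W^{1,p}_\loc$ equal to $0$ near the inner boundary and to $1$ near the outer boundary.

\begin{lemma}\label{lem:flux}
For $0<\e<1$ there are $L_1,c>0$, depending only on $\e,n,p,\Lambda$, with the following property. If $h$ is positive and $\A$-harmonic in $O_{L_1}$, with $\min_{S_1}h=1$ and $\max_{S_1}h\ge1+3\e$, then $|F_h|\ge c$.
\end{lemma}

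\begin{proof}
Define $m,M$ for the quotient $h/1$. Let $J$ be a large integer and $L_1=2^{J+3}$. By \eqref{mM}, on at least one side of $r=1$ the function $m$ does not increase as $r$ moves away from $1$. The argument is the same for both sides, so suppose that $m$ is nonincreasing for $r\ge1$.

For some $1\le j\le J$ we have $m(2^j)-m(2^{j+1})\le1/J$. Harnack's inequality for $h-m(2^{j+1})\ge0$ in $\{2^{j-1}<|x|<2^{j+1}\}$ gives $M(2^j)\le1+C/J\le1+\e$, if $J$ is large.

Since $M(2^j)<M(1)$, \eqref{mM} shows that $M$ is nonincreasing for $r\le1$. If $M(2^{-J-1})$ exceeds a constant depending only on $n,p,\Lambda$, then Harnack's inequality gives $m(2^{-J-1})\ge3$. Otherwise $M(2^{-i-1})-M(2^{-i})\le C/J$ for some $1\le i\le J$. Harnack's inequality for $M(2^{-i-1})-h$ then gives $m(2^{-i})\ge1+3\e-C/J\ge1+2\e$.

In either case there are radii $2/L_1\le R_1<1<R_2\le L_1/2$ with $h\ge1+2\e$ on $S_{R_1}$ and $h\le1+\e$ on $S_{R_2}$. Between these spheres let $\psi$ be $(1+2\e-h)/\e$, truncated to $[0,1]$. Put $\psi=0$ inside $S_{R_1}$ and $\psi=1$ outside $S_{R_2}$. Then $|F_h|=\e^{p-1}\int|\nabla\psi|_\A^p\ge c$, because $\psi$ passes from $0$ to $1$ along every ray.
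\end{proof}

\begin{proposition}\label{prop:annulus}
Assume {\rm(U)} in $O_L$. Let $u,v$ be positive and $\A$-harmonic in $O_L$, and suppose that $w=u/v$ satisfies
\[
K^{-1}\le w\le K,\qquad M(r)-m(r)\ge K^{-1}\quad\text{for }1/L<r<L .
\]
Then $L\le L_0$, where $L_0$ depends only on $K,n,p,\Lambda$ and the constants in {\rm(U)}.
\end{proposition}

\begin{proof}
All constants below depend only on these quantities. Put
\[
A_r=\{r/2<|x|<2r\},\quad v_r=\min_{S_r}v,\quad\Phi(r)=r^{n-p}v_r^{p-1},\quad F=|F_u|+|F_v| .
\]
For $8/L<r<L/8$, Harnack's inequality and \eqref{piconeineq} give $u\asymp v\asymp v_r$ in $A_r$, and
\begin{equation}\label{cacc}
\int_{A_r}\big(|\nabla u|^p+|\nabla v|^p\big)\le Cv_r\Phi(r),\qquad\frac1r\int_{A_r}\big(|\nabla u|^{p-1}+|\nabla v|^{p-1}\big)\le C\Phi(r).
\end{equation}
In particular $F\le C\Phi(r)$. On each sphere $S_r$, one of the functions $u,v$ has a ratio of maximum to minimum of at least $(1+K^{-2})^{1/2}$. After rescaling, Lemma~\ref{lem:flux} gives the reverse bound. Thus
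\begin{equation}\label{PhiF}
\Phi(r)\asymp F>0\qquad\text{for }L_1/L<r<L/L_1 .
\end{equation}

Following \cite{Ga}, let $\psi$ be a cutoff function, test $u$ with $\psi w$ and $v$ with $\psi w^p/p$, and subtract. With
\[
H:=v^{-1}\big(\A(\nabla u)-\A(w\nabla v)\big)\cdot(\nabla u-w\nabla v)\ge0
\]
we obtain
\begin{equation}\label{Garofalo}
\int\psi H=-\int\Big(w\A(\nabla u)-\frac{w^p}{p}\A(\nabla v)\Big)\cdot\nabla\psi .
\end{equation}
Suppose that $4^{N+1}<L/L_1$. Take $\psi=1$ on the disjoint annuli $A_{4^j}$, $|j|\le N$, and let $\psi$ fall to zero in the two adjacent annuli. By \eqref{cacc} and \eqref{PhiF}, $\int\psi H\le CF$.

On the other hand, by \eqref{osc} the function $w(r\,\cdot)$ has a modulus of continuity in $A_1$ that is independent of $r$. It oscillates by at least $K^{-1}$ on $S_1$, so Poincar\'e's inequality gives $\int_{A_r}|\nabla w|^p\ge cr^{n-p}$. Since $v\nabla w=\nabla u-w\nabla v$, conditions (U) and \eqref{cacc} yield
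\[
c\,v_r\Phi(r)\le\int_{A_r}|\nabla u-w\nabla v|^p\le C\e\,v_r\Phi(r)+CC_\e v_r\int_{A_r}H .
\]
Fixing a small $\e$, we get $\int_{A_r}H\ge cF$. Hence $(2N+1)cF\le CF$, which bounds $N$ and therefore $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $m_*\le M_*$ be the limits of $m(r)$ and $M(r)$ at $\zeta$, and suppose that $m_*<M_*$. By \eqref{window} and Harnack's inequality, $M(r_k)\le Cm(r_k)$. So $0<m_*<M_*<\infty$. Choose $K$ with $2/K\le\min\{m_*,M_*-m_*\}$ and $2M_*\le K$, and fix $L>L_0$.

Put $u_k=u(r_k\,\cdot)/v(r_ke_1)$ and $v_k=v(r_k\,\cdot)/v(r_ke_1)$. These functions solve \eqref{eq} with $\A_k(x,\xi)=\A(r_kx,\xi)$ and $V_k=r_k^pV(r_k\,\cdot)$. By \eqref{window}, $W_{V_k}(O_{4L})\to0$, and hence $V_k\to0$ in $L^1(O_{2L})$. In $O_{2L}$, the functions $u_k,v_k$ lie between two positive constants and are bounded in $W^{1,p}$, uniformly for large $k$.

Let $\tilde u_k,\tilde v_k$ be $\A_k$-harmonic in $O_{2L}$ with the same boundary values. They obey bounds of the same kind, and
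\[
\int_{O_{2L}}\big(\A_k(\nabla u_k)-\A_k(\nabla\tilde u_k)\big)\cdot\nabla(u_k-\tilde u_k)=-\int_{O_{2L}}V_ku_k^{p-1}(u_k-\tilde u_k)\to0 .
\]
By (U), $u_k-\tilde u_k\to0$ in $W_0^{1,p}(O_{2L})$. By \eqref{osc}, the convergence is uniform in $O_L$. The same holds for $v_k-\tilde v_k$. For large $k$ the pair $\tilde u_k,\tilde v_k$ therefore contradicts Proposition~\ref{prop:annulus}.
\end{proof}

\subsection{Green's function}

We return to the setting of the Main Theorem. Take $x_0=0\in\om_1$, write $\M=\M_{\{0\}}$, and fix a positive solution $v_0$ in $\Om$. By (W), Harnack's inequality holds on all small spheres $S_r$ with a constant independent of $r$.

\begin{lemma}\label{lem:bounded}
A bounded positive solution $u$ in a punctured neighborhood of $0$ has a limit at $0$.
\end{lemma}

\begin{proof}
Let $\ell=\liminf_{x\to0}u$. Choose $x_k\to0$ with $u(x_k)\to\ell$, and put $r_k=|x_k|$. Choose $\kappa_k\downarrow0$ so slowly that $y_k:=u-\ell+\kappa_k\ge\kappa_k/2$ in $B_{2r_k}\setminus\{0\}$ and $W_V(B_{2r_k})/\kappa_k\to0$. There $y_k$ solves \eqref{eq} with the potential $V(u/y_k)^{p-1}$. Theorem~\ref{thm:local}(ii) gives $\max_{S_{r_k}}y_k\le Cy_k(x_k)\to0$. So $u/v_0\to\ell/v_0(0)$ uniformly on the spheres $S_{r_k}$, and \eqref{mM} completes the proof.
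\end{proof}

\begin{lemma}\label{lem:compar}
Let $u,v\in\M$ and $w=u/v$. Then $w$ lies between two positive constants. If $w$ has a limit at $0$, or if $M(r)/m(r)\to1$ as $r\to0$, then $w$ is constant.
\end{lemma}

\begin{proof}
By minimal growth, $m(r)\le w\le M(r)$ in $\Om\setminus B_r$ for small $r$. By Harnack's inequality, $M(r)\le Cm(r)$. All the assertions follow on letting $r\to0$.
\end{proof}

\begin{lemma}\label{lem:exh}
Let $r_i\to0$, and let $g_i\ge0$ be subsolutions in $\Om\setminus\overline B_{r_i}$, each vanishing outside a compact subset of $\Om$. If $g_i$ converges locally uniformly in $\Om\setminus\{0\}$ to a positive solution $g$, then $g\in\M$.
\end{lemma}

\begin{proof}
Let $K$ and $v$ be as in the definition, with $g\le v$ on $\partial K$, and let $\delta>0$. For large $i$, the function $(g_i-(1+\delta)v)^+$ has compact support in $\Om\setminus K$. It vanishes by Lemma~\ref{lem:comp}(ii). Let $i\to\infty$ and then $\delta\to0$.
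\end{proof}

\begin{proof}[Proof of $1\Leftrightarrow6$]
Let $Q$ be critical and $u\in\M$. The ground state $\phi$ lies in $\M_\emptyset$, so its restriction lies in $\M$. By Lemma~\ref{lem:compar}, $u$ is bounded near $0$. By Lemma~\ref{lem:bounded}, $u/\phi$ has a limit at $0$. By Lemma~\ref{lem:compar} again, $u$ is a multiple of $\phi$. Thus there is no Green function.

Conversely, let $g_i$ be given by Lemma~\ref{lem:eigen} for $\om_i$ and $B_{r_i}$, where $r_i\to0$, normalized at a fixed point other than $0$. By Proposition~\ref{prop:hcp} and Lemma~\ref{lem:exh}, a subsequence converges in $W^{1,p}_\loc(\Om\setminus\{0\})$ to some $g\in\M$. If statement 6 holds, then $g$ extends to a solution in $\Om$.

Take cutoff functions $\chi,\psi\in C_c^\infty(\Om)$ with values in $[0,1]$, such that $\chi=1$ near $0$ and $\psi=1$ near the support of $\chi$. The functions $y_i=\chi g+(1-\chi)g_i$ belong to $W^{1,p}_c(\Om)$ and converge to $g$ in $W^{1,p}_\loc(\Om)$. Testing the equation for $g_i$ with $(1-\psi)g_i$, we find for large $i$ that
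\[
Q[y_i]=\int\psi\,e(y_i)+\int g_i\A(\nabla g_i)\cdot\nabla\psi\;\longrightarrow\;\int\psi\,e(g)+\int g\A(\nabla g)\cdot\nabla\psi .
\]
The limit is zero, as we see by testing the equation for $g$ with $\psi g$. After normalization $\{y_i\}$ is a null sequence, so $Q$ is critical.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $u,v\in\M$. We check the hypothesis of Lemma~\ref{lem:compar}. If (U) holds near $0$, it follows from Theorem~\ref{thm:ratio}.

Let $p=n$. In the second inequality of \eqref{piconeineq}, take a logarithmic cutoff $\vp$ that equals $1$ on $A_r$ and is supported in $\{r/L\le|x|\le Lr\}$. This gives
\[
\int_{A_r}|\nabla\log u|^n\le C(\log L)^{1-n}+C\int_{B_{Lr}}|V| .
\]
Hence the left side tends to $0$ as $r\to0$. By Poincar\'e's inequality and \eqref{osc}, applied to $u(r\,\cdot)$, we get $\osc_{S_r}\log u\to0$. The same holds for $v$, so $M(r)/m(r)\to1$.

Let $p>n$, and suppose that $u$ is unbounded near $0$. By \eqref{mM} and Harnack's inequality, $u/v_0\to\infty$ at $0$. So $u_k=\min\{u,kv_0\}$ equals $kv_0$ near $0$, and is a supersolution in $\Om$. By \eqref{piconeineq} and Morrey's inequality, the oscillation of $\log u_k$ on a fixed ball about $0$ is bounded independently of $k$. This is impossible, since $u_k(0)=kv_0(0)$ and $u_k\le u$.

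Thus $u$ is bounded near $0$, and it has a limit there by Lemma~\ref{lem:bounded}. The limit is positive. Otherwise minimal growth would give $u\le\e v_0$ for every $\e>0$. The same applies to $v$, so $u/v$ has a limit at $0$.
\end{proof}

This completes the proof of the Main Theorem. The next example is in the spirit of the nonuniqueness example of \cite{BBEZ} on metric spaces, but its norms are strictly convex.

\begin{example}\label{ex}
Let $p<n$, $V=0$, $\alpha=(n-p)/(p-1)$ and $0<\gamma<\alpha$. Let $N$ be the norm on $\R\times\R^{n-1}$ whose unit ball is $\{|a|\le\frac12,\ |b|\le1\}+\overline B_{1/2}$. It is $C^1$ away from $0$, and $N(a,b)=|a|$ when $|b|\le|a|$. Let $r=|x|$, split $\xi$ into its radial and tangential parts $\xi_r,\xi'$, and put
\[
|\xi|_\A^p=N(\xi_r,\xi')^p+r^{2\gamma}|\xi|^p .
\]
Then (A) holds in the unit ball. Let $f$ be smooth on $S_1$, with $1\le f\le2$ and $|\nabla f|\le\alpha/2$, and put $u_\pm=f(x/r)(r^{-\alpha}\pm r^{\gamma-\alpha})$. For small $r$ the gradient of $u_\pm$ lies in the cone $|\xi'|\le|\xi_r|$, so
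\[
-\Div\A(\nabla u_\pm)=r^{1-n}f^{p-1}\partial_r\big(\alpha\pm(\alpha-\gamma)r^\gamma\big)^{p-1}+O(r^{2\gamma-n}).
\]
The first term has the sign $\pm$ and is of order $r^{\gamma-n}$. So $u_+$ is a supersolution and $u_-$ is a subsolution in $B_\rho\setminus\{0\}$. Fix one $\rho$ that works for $f=1$ and for some nonconstant $f$, and let $\Om=B_\rho$.

Let $\rho/2\le\rho_i\uparrow\rho$. Let $g_i$ be $\A$-harmonic in $\{1/i<|x|<\rho_i\}$, equal to $u_+$ on the inner sphere and to $0$ on the outer one. By comparison, $u_--2(\rho/2)^{-\alpha}\le g_i\le u_+$. As in Lemma~\ref{lem:eigen}, the extension of $g_i$ by zero is a subsolution. By Proposition~\ref{prop:hcp} and Lemma~\ref{lem:exh}, a subsequence converges to some $g\in\M$, and $r^\alpha g-f(x/r)\to0$ at $0$. The two choices of $f$ give two Green functions that are not proportional.
\end{example}

\section{A counterexample for Fuchsian potentials}\label{s:counter}

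We now prove Theorem~\ref{thm:counter}. We choose $v$ first and define $V$ by the equation. The linearization at $v$ will have alternating layers of high and low conductivity, which accumulate on the boundary of a cone. These layers force a positive supersolution of the linearized equation to vanish to high order on the cone. This supersolution then provides barriers for $u$.

\subsection{The potential}

Put $\beta=|n-p|$. Let $t=\log|x|$ if $p<n$ and $t=-\log|x|$ if $p>n$, so that $t\to+\infty$ at $\zeta$. Let $\theta+\pi/3$ be the angle between $x$ and $e_1$. Unless stated otherwise, $\nabla$, $\Div$ and integrals now refer to the $(t,\theta)$-plane. For functions of $(t,\theta)$,
\[
|x|^p\Delta_pu=\mathcal Lu:=\varrho^{-1}\Div\big(\varrho|\nabla u|^{p-2}\nabla u\big),\qquad\varrho:=e^{\beta t}\sin^{n-2}(\theta+\pi/3).
\]
Fix a smooth $1$-periodic function $a$ such that
\[
(p-2)a'=16\ \text{ on }[0,\tfrac12],\qquad a\ge4,\qquad(p-1)a>2|p-2|+4 .
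\]
Let $\kappa\ge\beta$ be a large number and $\e=\beta/\kappa$. For $0<\theta<1/2$ put
\[
s:=\e t+\log\theta,\qquad h:=\theta^{a(s)},\qquad X:=\partial_t-\e\theta\partial_\theta .
\]
Then $h$ has period $1/\e$ in $t$. Also $Xs=0$ and $Xh=-\e a(s)h$. Consequently
\begin{equation}\label{hbounds}
|\nabla h|\ge ch,\qquad|\nabla^jh|\le C\theta^{-2j}h\quad(j=1,2,3).
\end{equation}

Multiplicative constants in this section may depend on $\kappa$, and on the parameter $\eta$ below. It is essential that the exponents $\gamma,\gamma_1,\nu$ below depend only on $p$ and $a$. We take $\kappa$ large compared with all of them. The value of $\nu$ may increase from line to line.

Let $\chi(\theta)$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $\theta\le1/5$ and $\chi=0$ for $\theta\ge1/4$. Let $g(\theta)$ be nondecreasing, smooth for $\theta<1/2$, and zero for $\theta\le1/6$. We require that $g'>|\chi'|$ on $[1/5,1/2)$, and that $g'=((1/2-\theta)^+)^k$ for $\theta\ge1/3$, where $k>2$ and $k(p-1)>1$. For $\eta>0$ put
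\[
v:=1\quad\text{for }\theta\le0,\qquad v:=1+\eta(\chi h+g)\quad\text{for }0<\theta\le\pi/6 ,
\]
and extend $v$ evenly across the hyperplane $\{\theta=\pi/6\}=\{x_1=0\}$.

For $0<\theta<1/2$ we have
\[
X(\chi h+g)=-\e a\chi h-\e\theta(\chi'h+g')<0 .
\]
So $\nabla v\ne0$ there, and $\mathcal Lv$ is smooth and periodic in $t$. As $\theta\to0$, \eqref{hbounds} gives $|\mathcal Lv|\le Ch^{p-1}\theta^{-2|p-2|-4}\to0$. As $\theta\to1/2$, we have $\mathcal Lv\to0$ by the choice of $k$. The field $|\nabla v|^{p-2}\nabla v$ also tends to $0$ at both ends. Hence $v$ is a weak solution in $\R^n\setminus\{0\}$ for the continuous potential
\[
V:=|x|^{-p}\,v^{1-p}\mathcal Lv .
\]
Since $\mathcal Lv=\eta^{p-1}\mathcal L(\chi h+g)$, once $\kappa$ is fixed we may fix $\eta$ so small that $|V|\le\eta_0|x|^{-p}$ and $v\le3/2$.

\subsection{The linearized equation}

Let $\Sigma=\R\times(0,\theta_0)$, where $\theta_0\le1/6$ is small. In $\Sigma$ we have $v=1+\eta h$ and $\varrho\asymp e^{\beta t}=e^{\kappa s}\theta^{-\kappa}$. Put
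\[
\mathsf A:=v^2|\nabla v|^{p-2}\Big(I+(p-2)\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\Big),\qquad\sigma:=|\nabla h|^{p-2}.
\]
Then $\mathsf A\asymp\sigma I$. By \eqref{hbounds}, $\sigma\ge c\theta^\gamma$ for some $\gamma>0$. Let $J=[\frac38,\frac12]+\Z$.

\begin{lemma}\label{lem:hardy}
There is $C$, independent of small $\theta_0$, such that every $y\in C_c^\infty(\Sigma)$ satisfies
\begin{align}
\int\varrho\,\theta^\gamma y^2&\le C\int\varrho\,\sigma|\nabla y|^2,\label{H1}\\
\int_{\{s\in J\}}\varrho\,\sigma\theta^{-2}y^2&\le\frac{C}{|\log\theta_0|}\int\varrho\,\sigma|\nabla y|^2.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
In the coordinates $(s,\theta)$ we have $\dd t\dd\theta=\e^{-1}\dd s\dd\theta$, and $\theta\partial_\theta$ at fixed $s$ equals $-X/\e$. Apply the one-dimensional Hardy inequality with weight $\theta^{\mu-\kappa}$ on each curve $s=\text{const}$. For $\mu\ne\kappa-1$ and every measurable $E\subset\R$, this gives
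\begin{equation}\label{H0}
\int_{\{s\in E\}}\varrho\,\theta^\mu y^2\le C\int_{\{s\in E\}}\varrho\,\theta^\mu|\nabla y|^2 .
\end{equation}
The case $\mu=\gamma$, $E=\R$ gives \eqref{H1}.

Let $b=(p-2)a$. For $s\in[0,\frac12]+\Z$ and small $\theta$ we have $|\nabla h|\asymp h\theta^{-1}|\log\theta|$, and so
\begin{equation}\label{sigma}
\sigma\asymp\theta^{b(s)+2-p}|\log\theta|^{p-2},\qquad b'=16 .
\end{equation}
Put $J'=[0,\frac18]+\Z$ and $\gamma_1=b(\frac18)+\frac52-p$. Then $\sigma\ge c\theta^{\gamma_1}$ for $s\in J'$, and $\sigma\le C\theta^{\gamma_1+3}$ for $s\in J$.

Now fix $t$ and $j\in\Z$, and use $s\in[j,j+\frac12]$ as the variable. On this interval $\theta$ and $\varrho$ vary by bounded factors, and $\partial_sy=\theta y_\theta$. By \eqref{sigma},
\[
\sigma(s)\int_j^s\frac{\dd s'}{\sigma(s')}\le C\int_j^s\theta^{16(s-s')}\dd s'\le\frac{C}{|\log\theta_0|}.
\]
Let $s\in[j+\frac38,j+\frac12]$ with $\theta<\theta_0$, and let $s'\in[j,j+\frac18]$. Write $y(s)=y(s')+\int_{s'}^s\partial_sy$ and use the Cauchy--Schwarz inequality. This gives
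\[
\sigma(s)\theta^{-2}y(s)^2\le C\theta^{\gamma_1+1}y(s')^2+\frac{C}{|\log\theta_0|}\int_j^{j+1/2}\sigma y_\theta^2\dd s'' .
\]
Integrate in $s$ and $s'$, multiply by $\varrho\theta$, sum over $j$, and integrate in $t$. The first term on the right contributes at most $C\theta_0\int_{\{s\in J'\}}\varrho\theta^{\gamma_1}y^2$. By \eqref{H0}, this is at most $C\theta_0\int\varrho\sigma|\nabla y|^2$. Inequality \eqref{H2} follows.
\end{proof}

\begin{lemma}\label{lem:z}
If $\theta_0$ is small, there is a smooth positive function $z$ in $\Sigma$, periodic in $t$, such that
\[
-\Div(\varrho\mathsf A\nabla z)=\varrho\,\theta^{3\kappa/4}\ \text{ in }\Sigma,\qquad|z|+|\nabla z|+|\nabla^2z|\le C\theta^{\kappa/2-\nu}\ \text{ for }\theta\le\theta_0/2 .
\]
\end{lemma}

\begin{proof}
Let $z_R$ solve the equation with zero boundary values in the rectangle $\{|t|<R,\ 1/R<\theta<\theta_0\}$, where it is uniformly elliptic. By the maximum principle, $z_R$ is positive and increases with $R$. We estimate it by Agmon's method of exponential weights \cite{Ag}.

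Fix $j_0\in\Z$. Define $\Psi(s)$ by
\[
\log\Psi=-\kappa j/2-|j-j_0|\qquad\text{on }[j-\tfrac12,j+\tfrac38],\quad j\in\Z,
\]
and interpolate $\log\Psi$ linearly on $J$. Then $\Psi\asymp e^{-\kappa s/2-|s-j_0|}$ and $|\nabla\Psi|\le C\theta^{-1}\Psi1_{\{s\in J\}}$, uniformly in $j_0$. Testing with $\Psi^2z_R$ and writing $y=\Psi z_R$, we get
\[
c\int\varrho\sigma|\nabla y|^2\le\int\varrho\,\theta^{3\kappa/4}\Psi y+C\int_{\{s\in J\}}\varrho\,\sigma\theta^{-2}y^2 .
\]
Fix $\theta_0$ so small that \eqref{H2} absorbs the last term. By \eqref{H1} and the Cauchy--Schwarz inequality,
\[
\int\varrho\,\theta^\gamma y^2\le C\int\varrho\,\theta^{3\kappa/2-\gamma}\Psi^2\le C\int_\R e^{-2|s-j_0|}\dd s\int_0^{\theta_0}\theta^{\kappa/2-\gamma}\dd\theta\le C .
\]
Therefore $z=\lim z_R$ exists, solves the equation, and satisfies
\begin{equation}\label{L2}
\int_{\{|s-j_0|\le2\}}\theta^{\gamma-\kappa}z^2\le C\qquad\text{for all }j_0\in\Z .
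\end{equation}
Translation by $1/\e$ in $t$ preserves the equation, and each translated rectangle lies in a larger rectangle. So $z$ is periodic.

Fix a point with $\theta\le\theta_0/2$, and consider the disc about it of radius $\rho=c\theta^5$, with $c$ small. By \eqref{hbounds}, $h$ and $|\nabla h|$ vary by bounded factors on this disc, and $\rho^j|\nabla^{j+1}h|\le C|\nabla h|$ for $j=1,2$. Divide the equation by the value of $\varrho\sigma$ at the center, and rescale to the unit disc. The coefficients become uniformly elliptic and bounded in $C^2$. Interior Schauder estimates and \eqref{L2} give, at the center,
\[
|z|+|\nabla z|+|\nabla^2z|\le C\rho^{-2}\big(\rho^{-1}\theta^{(\kappa-\gamma)/2}+\rho^2\theta^{3\kappa/4-\gamma}\big)\le C\theta^{\kappa/2-\nu}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\emph{Barriers.} Let $P[w]=-\mathcal Lw+|x|^pVw^{p-1}$, so that $P[v]=0$. By homogeneity, $v$ also solves the equation linearized at $v$. The product rule and Lemma~\ref{lem:z} then give
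\[
\frac{\mathrm d}{\mathrm d\delta}\Big|_{\delta=0}P[v(1+\delta z)]=-\frac{1}{v\varrho}\Div(\varrho\mathsf A\nabla z)=\frac{\theta^{3\kappa/4}}{v}.
\]
For $0<\theta\le\theta_0/2$ we have $c\theta^\nu\le|\nabla v|\le C$ and $|\nabla^2v|\le C$. Since $\kappa$ is large, Lemma~\ref{lem:z} gives $|\delta\nabla(vz)|\le|\nabla v|/2$ there, for all small $|\delta|$. The expression $P[w]$ is a smooth function of $(w,\nabla w,\nabla^2w)$ where $w>0$ and $\nabla w\ne0$. So Taylor's formula gives
\[
P[v(1+\delta z)]=\delta\,\theta^{3\kappa/4}/v+O\big(\delta^2\theta^{\kappa-\nu}\big),\qquad0<\theta\le\theta_0/2 .
\]
As $\kappa\ge4\nu$, the right side has the sign of $\delta$ for all small $|\delta|$.

Let $\mu=\frac12\min\{z(t,\theta_0/2):t\in\R\}$, which is positive by periodicity. Put
\[
Y:=\begin{cases}0,&\theta\le0,\\ \min\{z,\mu\},&0<\theta<\theta_0/2,\\ \mu,&\theta\ge\theta_0/2,\end{cases}
\]
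and let $Y^*$ be the reflection of $Y$ in $\{x_1=0\}$. For small $\delta>0$ define
\[
\overline u:=v(1+\delta Y),\qquad\underline u:=v(1+\delta\mu-\delta Y^*).
\]
For $\theta>0$, the function $\overline u$ is a supersolution by Lemma~\ref{lem:comp}(i); note that $Y=\mu$ near $\theta=\theta_0/2$. Near $\theta=0$ it is $C^1$, and its gradient vanishes on $\{\theta=0\}$. So it is a supersolution in $\R^n\setminus\{0\}$. In the same way,
\[
\underline u=(1+\delta\mu)\,v\,(1-\delta'Y^*),\qquad\delta'=\delta/(1+\delta\mu),
\]
is a subsolution. At every point one of $Y,Y^*$ equals $\mu$. Hence $v\le\underline u\le\overline u\le2$, if $\delta$ is small.

\emph{The second solution.} The method of sub- and supersolutions \cite[Proposition 5.2]{PP} gives a solution between $\underline u$ and $\overline u$ in each annulus. Proposition~\ref{prop:hcp} then gives a solution $u$ in $\R^n\setminus\{0\}$ with $\underline u\le u\le\overline u$. In the cone $\{\theta<0\}$ both barriers equal $v$. In the opposite cone $\{\theta>\pi/3\}$ both equal $(1+\delta\mu)v$. So $u/v$ has the stated form.

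\emph{Minimal growth.} In this step gradients and integrals refer to $\R^n$. Let $w$ be $u$ or $v$. Let $O$ be a neighborhood of the end $t=-\infty$, with smooth compact boundary, on which $t$ is bounded above. Let $\tilde v$ be a positive supersolution in $O$, continuous up to $\partial O$, with $w\le\tilde v$ on $\partial O$. We must show that $w\le\tilde v$ in $O$. After multiplying $\tilde v$ by a constant slightly larger than $1$, we may assume strict inequality on $\partial O$.

Repeat the proof of Lemma~\ref{lem:comp}(ii), multiplying both test functions by a cutoff $\psi(t)$ which is $0$ for $t\le-T-1$ and $1$ for $t\ge-T$. Since $w\le2$, we obtain
\[
\int_{\{w>\tilde v\}}\psi\,D(\nabla\tilde v,\tilde v\nabla\log w)\le C\int\big(|\nabla\log w|^{p-1}+|\nabla\log\tilde v|^{p-1}\big)|\nabla\psi|\le Ce^{-\beta T}.
\]
The last step uses \eqref{piconeineq}, the bound $|V|\le\eta_0|x|^{-p}$, and the identity $|x|^{n-p}=e^{\beta t}$. Letting $T\to\infty$, we see that $\min\{\tilde v/w,1\}$ has zero gradient in $O$. It equals $1$ near $\partial O$, so $w\le\tilde v$. \qed

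\end{document}
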